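\documentclass[10pt,leqno]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exple}[thm]{Example}
\numberwithin{equation}{section}
\begin{document}

\title{Exact quadrature with almost equal weights\\ and a number of nodes of optimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how close to $1/N$ the weights of an $N$-node quadrature rule can be when the rule is exact on a given $M$-dimensional space of functions. In \cite{kane}, Kane shows that, on a path-connected homogeneous space, equal weights can be achieved with $O(M^2)$ nodes, and he conjectures that $O(M)$ nodes are enough. We prove this conjecture for almost equal weights: with $CM/\varepsilon$ nodes, where $C$ is an absolute constant, all the weights can be taken between $(1-\varepsilon)/N$ and $(1+\varepsilon)/N$. No connectedness is needed, and in this generality the dependence on both $M$ and $\varepsilon$ is optimal. We do not settle the case $\varepsilon=0$. For an arbitrary measure and an arbitrary space of functions, we determine up to absolute factors the best constant in the bound $O(1/N)$ on the relative deviation of the weights. For bounded functions, we also give a necessary and sufficient condition for this deviation to be $o(1/N)$.

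\bigskip
\noindent{\bf Keywords:} Chebyshev-type quadrature, designs, Christoffel function, vector balancing.

\bigskip
\noindent{\bf AMS Subject Classification (2020):} {\it 65D32, 41A55, 05B30, 52A40}
\end{abstract}

\section*{Introduction}

Let $\mu$ be a probability measure on a measurable space $X$. Let $W$ be a vector space of $\mu$-integrable real functions on $X$, with finite dimension $M$, which contains the constants. A rule with nodes $x_1,\dots,x_N\in X$, not necessarily distinct, and weights $w_1,\dots,w_N\in\R$ is called exact when
\begin{equation}
\forall f\in W,\quad \sum_{i=1}^Nw_if(x_i)=\int_Xf\,d\mu .\label{exact}
\end{equation}
Our aim is to estimate, in terms of $N$ and of the pair $(\mu,W)$, the quantity
\begin{equation}
e_N:=\inf\Big\{\max_{1\le i\le N}|Nw_i-1|\;:\;(x_i,w_i)_{1\le i\le N}\mbox{ satisfies \eqref{exact}}\Big\},
\end{equation}
with the convention $\inf\emptyset=+\infty$. Exact rules with all weights equal to $\frac1N$ are known as designs, averaging sets or Chebyshev-type quadratures. Equal weights minimize the variance $\sum_iw_i^2$ produced by independent errors on the values $f(x_i)$. Since they may be out of reach, rules with almost equal weights have been studied as well, for instance by Kahaner \cite{kahaner} on an interval and by Zhou and Chen \cite{zhouchen} on the sphere.

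By the theorem of Richter and Tchakaloff \cite{richter}, there is always an exact rule with at most $M$ nodes and positive weights, but this theorem gives no lower bound on the weights. Suppose that $X$ is path-connected, that $\mu$ has full support and that the functions are continuous. Then Seymour and Zaslavsky \cite{sz} prove that $e_N=0$ for $N$ large, without an estimate of the threshold. For polynomials on a sphere, Bondarenko, Radchenko and Viazovska \cite{brv} obtain the threshold $C_XM$, with a constant depending on the sphere. Their result was extended to algebraic manifolds in \cite{emo} and to the first eigenfunctions of a Riemannian manifold in \cite{gg}.

Kane \cite{kane} considers general homogeneous problems, in which a group of transformations preserving $\mu$ and $W$ acts transitively on $X$. When $X$ is path-connected and the functions are bounded and continuous, he proves that $e_N=0$ for $N\ge M^2$. In Section 5.2 of \cite{kane}, he conjectures that designs with $O(M)$ nodes exist.

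Our bounds are expressed through the inverse of the Christoffel function. Let $\nu$ be a probability measure on $X$ such that $W\subset L^2(\nu)$, and let $(\varphi_k)$ be an orthonormal basis of the image of $W$ in $L^2(\nu)$. We set
$$\kappa_\nu=\sum_k\varphi_k^2\quad\mbox{and}\quad K(\nu)=\|\kappa_\nu\|_{L^\infty(\nu)}\ge1,$$
and $K(\nu)=+\infty$ when $W\not\subset L^2(\nu)$. For a homogeneous problem, $\kappa_\mu$ is constant and $K(\mu)=M$.

The usual way to control the weights is to apply the Hahn--Banach theorem to a sampling inequality in $L^1$, as in \cite{mnw}. For weights within a factor $1\pm\varepsilon$ of $\frac1N$, the general inequalities of \cite{blm,tal} lead to $\varepsilon^{-2}K(\mu)$ nodes, up to logarithmic factors. Reis and Rothvoss \cite{rr} recently obtained sampling inequalities in $L^1$ with a linear number of nodes, but with unequal weights. In Theorem \ref{main}, we remove the logarithm and one power of $\varepsilon$ by proving that
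$$\forall N\ge CK(\mu),\quad e_N\le \frac{CK(\mu)}{N},$$
where $C$ is an absolute constant. In particular, Kane's conjecture holds for every homogeneous problem as soon as the weights may deviate from $\frac1N$ by an arbitrarily small fixed proportion (Corollary \ref{hom}). We stress that this falls short of the conjecture itself, which requires exactly equal weights.

The quantity $e_N$ only depends on the integrals of the elements of $W$, so one may optimize over the measure. Let
\begin{equation}
K^*:=\inf\Big\{K(\nu)\;:\;\nu\mbox{ probability measure on $X$ such that }\int_Xf\,d\nu=\int_Xf\,d\mu\mbox{ for all }f\in W\Big\}.
\end{equation}
In Theorem \ref{charac}, we check that this optimization gives the right answer for every pair $(\mu,W)$:
$$\frac{K^*}{4}-\frac12\le\sup_{N\ge1}N(e_N\wedge1)\le CK^* .$$
We then bound $K^*$ in terms of the tail of $\kappa_\mu$, and we characterize the problems for which the order $1$ in $N$ can be improved.

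The proofs use the vector balancing method by which Guo, Fang and Lu \cite{gfl} settled the Koml\'os conjecture, in the form given by Karingula and Lovett \cite{kl}. Akbas and Sra \cite{as} showed that this method also yields the theorem of Marcus, Spielman and Srivastava \cite{mss} with additional constraints. In the first section, we give complete proofs of the statements of this type that we need.

The main step is Lemma \ref{boot} in the second section. It produces $O(K(\mu))$ points which control the $L^2$ norm on $W$ and which can all carry a weight of order $1/K(\mu)$ in the same positive rule. Small changes of their weights then absorb the error made by rounding the rest of the rule. The known and new bounds are gathered in Table \ref{res}.

\begin{table}[!ht]
\centering
\begin{tabular}{|c||c|c|}\hline
Setting & Conclusion & Sufficient number of nodes\\\hline\hline
fixed sphere or manifold, full band & $e_N=0$ & $C_XM$ (\cite{brv,emo,gg})\\\hline
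homogeneous and path-connected & $e_N=0$ & $M^2$ (\cite{kane})\\\hline
homogeneous & $e_N\le\varepsilon$ & $CM/\varepsilon$ (Cor. \ref{hom}), optimal (Exple \ref{sharp})\\\hline
arbitrary & $e_N\le\varepsilon$ & $CK^*/\varepsilon$ (Thm. \ref{charac})\\
& & ($K^*/2$ is necessary when $\varepsilon<\frac12$)\\\hline
\end{tabular}
\caption{Number of nodes of exact rules with equal or almost equal weights, for $0<\varepsilon<1$.}\label{res}
\end{table}

\noindent{\bf Notation:}
\begin{itemize}
\item We denote by $|\cdot|$ the Euclidean norm, by $\|\cdot\|$ the operator norm, by $\preceq$ the order on symmetric matrices and by $(\mathbf e_j)$ the canonical basis.
\item For a probability measure $P$ on a Euclidean space, $\Delta_P(y)=\sup_B|P(B)-P(B+y)|$ is the total variation distance between $P$ and its translate by $y$. We have $\Delta_P(y+y')\le\Delta_P(y)+\Delta_P(y')$ and $\Delta_{P\otimes P'}(y,y')\le\Delta_P(y)+\Delta_{P'}(y')$. When $P$ has a $C^1$ density $\rho$, we also have $\Delta_P(y)\le\frac12\int|\langle\nabla\rho,y\rangle|$.
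\end{itemize}

\section{Preliminary results}

The first lemma is due to Karingula and Lovett \cite{kl}, after Guo, Fang and Lu \cite{gfl}. We reproduce their argument in a form which applies to arbitrary probability measures.

\begin{lem}\label{signs}
Let $P$ be a probability measure with finite first moment and mean $b$, concentrated on a closed convex subset $Z$ of a Euclidean space $E$. Let $y_1,\dots,y_J\in E$ satisfy $\Delta_P(6y_j)\le\frac13$. Then there are $\varepsilon_1,\dots,\varepsilon_J\in\{-1,1\}$ such that $b+\sum_{j=1}^J\varepsilon_jy_j\in Z$.
\end{lem}

\begin{proof}
We argue by induction on $J$, for all spaces $E$ simultaneously. For $J=0$, the mean belongs to $Z$. For $J\ge1$, let $y=3y_J$, let $P_+$ and $P_-$ be the translates of $P$ by $y$ and $-y$, and define on $E\times\R$
$$Q=\tfrac12(P_+\vee P_-)\otimes\delta_0+\tfrac12(P_+\wedge P_-)\otimes\delta_1 .$$
The first marginal of $Q$ is $\frac12(P_++P_-)$. Hence $Q$ is a probability measure with mean $(b,\beta)$, where $\beta=\frac12(1-\Delta_P(2y))\ge\frac13$. The inequality
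$$|p\vee q-p'\vee q'|+|p\wedge q-p'\wedge q'|\le|p-p'|+|q-q'|,$$
applied to densities, shows that $\Delta_Q(z,0)\le\Delta_P(z)$ for all $z\in E$. Moreover, $Q$ is concentrated on the closed convex set
$$Z'=\big\{(x,t)\;:\;\exists\,a,a'\in[-1,1],\ a'-a\ge2t,\ x+ay\in Z\mbox{ and }x+a'y\in Z\big\}.$$
By the induction hypothesis, there are signs such that $x=b+\sum_{j<J}\varepsilon_jy_j$ satisfies $(x,\beta)\in Z'$. The closed interval $\{a\in[-1,1]:x+ay\in Z\}$ then has length at least $\frac23$. It therefore contains $\frac13$ or $-\frac13$, which determines $\varepsilon_J$.
\end{proof}

We apply this lemma to two kinds of measures. The first one is the image of the product measure on the cube which is used in the Koml\'os problem.

\begin{lem}\label{cube}
Let $z_1,\dots,z_q\in\R^d$ satisfy $\sum_{j=1}^qz_jz_j^T\succeq\frac q2I$. Then the zonotope
\begin{equation}
Z(z_1,\dots,z_q):=\Big\{\frac14\sum_{j=1}^qu_jz_j\;:\;u\in[-1,1]^q\Big\}\label{zono}
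\end{equation}
carries a centered probability measure $P$ such that $\Delta_P(y)\le9|y|/\sqrt q$ for all $y\in\R^d$.
\end{lem}

\begin{proof}
Let $P_0$ have the density $\rho(u)=\prod_j\cos^2(\pi u_j/2)$ on $[-1,1]^q$. Under $P_0$, the variables $\partial_j\ln\rho=-\pi\tan(\pi u_j/2)$ are independent and centered, with variance $\pi^2$. By the Cauchy--Schwarz inequality, $\Delta_{P_0}(h)\le\frac\pi2|h|$.

Let $P$ be the image of $P_0$ by $u\mapsto\frac14\sum_ju_jz_j$, and let $G=\sum_jz_jz_j^T$. The vector $h$ defined by $h_j=4z_j^TG^{-1}y$ is mapped to $y$, and $|h|^2=16y^TG^{-1}y\le32|y|^2/q$. Hence $\Delta_P(y)\le\Delta_{P_0}(h)\le2\sqrt2\,\pi|y|/\sqrt q\le 9|y|/\sqrt q$.
\end{proof}

The second measure controls sums of matrices. The idea of weighting a Gaussian density by a determinant is taken from Akbas and Sra \cite{as}. We use a one-sided weight, for which an integration by parts gives the required estimate.

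\begin{lem}\label{matrix}
Let $\delta\in(0,1]$. Let $A_1,\dots,A_J$ be positive semidefinite matrices such that $\sum_jA_j\preceq2I$ and $\tr A_j\le\delta$ for all $j$. Then the set
$$\Big\{s\in\R^J:\sum_js_jA_j\preceq9\sqrt\delta\,I\Big\}$$
carries a centered probability measure $P$ such that $\Delta_P(t\mathbf e_j)\le5|t|$ for all $j$ and all $t\in\R$.
\end{lem}

\begin{proof}
Let $\sigma=\delta^{-1/2}$ and $B(s)=I-\sigma\sum_js_jA_j$. Let $\rho$ be the probability density proportional to $\det(B(s))^4e^{-|s|^2/2}$ on the open convex set where $B(s)$ is positive definite, and equal to $0$ elsewhere. We write $\E$ for the expectation under $\rho$, and we set $R=B^{-1}$ and $\ell_j=\tr(RA_j)\ge0$. Then
$$\partial_jR=\sigma RA_jR\quad\mbox{and}\quad\partial_j\ln\rho=-s_j-4\sigma\ell_j .$$
The matrix $\det(B)R$ is polynomial in $s$, and $\det(B)$ vanishes on the boundary of the domain. Hence all the expectations below are finite, and the integrations by parts produce no boundary term.

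Let $v$ be a unit vector and $g_j=v^TRA_jRv\ge0$. Since $A_j^{1/2}RA_j^{1/2}\preceq\ell_jI$, we have
$$\partial_jg_j=2\sigma v^TRA_jRA_jRv\le2\sigma\ell_jg_j .$$
By integration by parts,
$$\E[s_jg_j]=\E[\partial_jg_j-4\sigma\ell_jg_j]\le0 .$$
On the other hand, $\sigma\sum_js_jg_j=v^TR(I-B)Rv=|Rv|^2-v^TRv$. Therefore
$$\big(\E[v^TRv]\big)^2\le\E[|Rv|^2]\le\E[v^TRv],$$
so that $\E[R]\preceq I$ and $\E[\ell_j]\le\delta$.

Since $\E[\partial_j\ln\rho]=0$, we get $-4\sqrt\delta\le\E[s_j]\le0$. Another integration by parts gives
$$\E[(s_j)_+^2]\le\E[(s_j)_+(s_j+4\sigma\ell_j)]=\E[{\mathbf 1}_{\{s_j>0\}}]\le1 .$$
It follows that
$$\frac12\int|\partial_j\rho|=\E[(s_j+4\sigma\ell_j)_+]\le1+4\sqrt\delta\le5 .$$
Let $P$ be the law of $s-\E[s]$. It has the required support, because $\sum_j(s_j-\E[s_j])A_j\preceq\sqrt\delta\,I+8\sqrt\delta\,I$.
\end{proof}

We now pass from signs to points by repeated halving, a device which goes back to \cite{lsv} for linear constraints and which was used in \cite{nou} for frames.

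\begin{prop}\label{select}
Let $K\ge1$, and let $\eta$ be a probability measure on a finite subset $Y$ of $\{y\in\R^d:|y|^2\le K\}$. Let $q\ge2^{20}K$, and let $z_1,\dots,z_q\in\R^d$ satisfy $\sum_jz_jz_j^T\succeq\frac q2I$. Then, for each $n\ge1$, there are $y_1,\dots,y_n\in Y$ such that
\begin{equation}
\sum_{i=1}^ny_i-n\int y\,\eta(dy)\in Z(z_1,\dots,z_q).\label{sel1}
\end{equation}
If $\int yy^T\eta(dy)=I$ and $n\ge2^{32}K$, these points can be chosen so that, in addition, $\sum_{i=1}^ny_iy_i^T\succeq\frac n2I$.
\end{prop}

\begin{proof}
We prove the second statement. The first one follows from the same argument with the matrices left out. Let $Z=Z(z_1,\dots,z_q)$, and let $P$ be the measure given by Lemma \ref{cube}. To a list $(y_i)$ of $2^kn$ elements of $Y$, we associate
$$S_k=2^{-k}\sum_iy_i\quad\mbox{and}\quad G_k=\frac1{2^kn}\sum_iy_iy_i^T .$$

Let us first describe one halving step, for $k\ge1$ and under the assumption $G_k\preceq2I$. The matrices $A_i=y_iy_i^T/(2^kn)$ satisfy the hypotheses of Lemma \ref{matrix} with $\delta=K/(2^kn)$. Let $P'$ be the corresponding measure. For $1\le j\le2^{k-1}n$, let $h_j=(\mathbf e_{2j-1}-\mathbf e_{2j})/540$. We have
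$$\Delta_P\big(6(y_{2j-1}-y_{2j})\big)\le108\sqrt{K/q}\le\frac19\quad\mbox{and}\quad\Delta_{P'}(\pm6h_j)\le\frac{60}{540}=\frac19 .$$
So Lemma \ref{signs} applies to $P\otimes P'\otimes P'$ and to the vectors $(y_{2j-1}-y_{2j},h_j,-h_j)$. It provides signs such that
$$\sum_j\varepsilon_j(y_{2j-1}-y_{2j})\in Z\quad\mbox{and}\quad\Big\|\sum_j\varepsilon_j(A_{2j-1}-A_{2j})\Big\|\le4860\sqrt\delta .$$
We keep $y_{2j-1}$ when $\varepsilon_j=1$ and $y_{2j}$ otherwise. The new list has $2^{k-1}n$ elements and satisfies
\begin{equation}
S_{k-1}-S_k\in2^{-k}Z\quad\mbox{and}\quad\|G_{k-1}-G_k\|\le4860\times2^{-16}\times2^{-k/2}.\label{step}
\end{equation}
The sum over $k\ge1$ of the last bound is smaller than $\frac14$.

We start from a list of $2^pn$ elements in which the number of occurrences of each $y\in Y$ differs from $2^pn\,\eta(\{y\})$ by at most $1$. As $p\to+\infty$, we have $S_p\to n\int y\,\eta(dy)$ and $G_p\to I$. When $\|G_p-I\|\le\frac14$, the estimate \eqref{step} shows inductively that the $p$ halving steps can be performed and that $\|G_k-I\|\le\frac12$ for $0\le k\le p$. Since $Z$ is convex and contains $0$, we also have $S_0-S_p\in Z$.

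As $Y^n$ is finite, the same final list is obtained for infinitely many values of $p$. This list satisfies \eqref{sel1} because $Z$ is closed.
\end{proof}

\section{The case of a bounded kernel}

The next theorem is our main result. We have made no attempt to optimize the constants.

\begin{thm}\label{main}
Assume that $K(\mu)<+\infty$. Then
$$\forall N\ge2^{34}K(\mu),\quad e_N\le\frac{2^{33}K(\mu)}N .$$
\end{thm}

\begin{cor}\label{hom}
Assume that $W$ embeds in $L^2(\mu)$ and is preserved by a group of measure-preserving transformations which acts transitively on $X$. Let $\varepsilon\in(0,1)$. Then, for every $N\ge2^{34}M/\varepsilon$, there is an exact rule with $N$ nodes whose weights all lie in $\left[\frac{1-\varepsilon}N,\frac{1+\varepsilon}N\right]$.
\end{cor}

Indeed, the group maps an orthonormal basis of $W$ to another one, so that $\kappa_\mu$ is invariant and hence constant. Its integral is $M$, which gives $K(\mu)=M$ and $e_N\le\varepsilon/2$.

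\begin{remark}
\begin{itemize}
\item If the weights of the rule in Corollary \ref{hom} are replaced by $\frac1N$, the error is small in relative terms, simultaneously for all non-negative functions:
$$\forall f\in W\mbox{ with }f\ge0,\quad\frac1{1+\varepsilon}\int_Xf\,d\mu\le\frac1N\sum_{i=1}^Nf(x_i)\le\frac1{1-\varepsilon}\int_Xf\,d\mu .$$
\item Independent random nodes cannot give Theorem \ref{main}. Let $W$ be spanned by the indicator functions of $M$ disjoint sets of measure $\frac1M$. An exact rule must meet each of these sets, and this requires about $M\ln M$ independent nodes.
\end{itemize}
\end{remark}

Let us first reduce the theorem to a statement about finitely many vectors. We set $K=K(\mu)$. Let $\varphi_1,\dots,\varphi_d\in W$ form an orthonormal basis of the image of $W$ in $L^2(\mu)$, and let
$$\Phi=(\varphi_1,\dots,\varphi_d),\qquad m=\int_X\Phi\,d\mu .$$
There is a set $X_0$ of full measure on which $|\Phi|^2\le K$ and on which each $f\in W$ coincides with its expansion in this basis. For $f=1$, this gives $\langle m,\Phi\rangle=1$ on $X_0$, and hence $|m|=1$. A rule with nodes in $X_0$ is exact if and only if $\sum_iw_i\Phi(x_i)=m$.

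By Richter's theorem \cite{richter}, the integrals of finitely many integrable functions are reproduced by a finitely supported probability measure on $X_0$. We apply it to the functions $\varphi_k$ and $\varphi_k\varphi_l$ and take the image by $\Phi$. This gives a finite set $Y\subset\Phi(X_0)$ and a probability measure $\eta$, charging every point of $Y$, such that
\begin{equation}
\int y\,\eta(dy)=m,\qquad\int yy^T\eta(dy)=I,\qquad\forall y\in Y,\quad|y|^2\le K\mbox{ and }\langle m,y\rangle=1.\label{finite}
\end{equation}
We denote by $\mathcal C$ the convex cone generated by $Y$. The proof of Theorem \ref{main} relies on the next lemma.

\begin{lem}\label{boot}
For each integer $n\ge2^{32}K$, there are $z_1,\dots,z_n\in Y$ such that
\begin{equation}
\sum_{j=1}^nz_jz_j^T\succeq\frac n2I\quad\mbox{and}\quad2nm-\sum_{j=1}^nz_j\in\mathcal C.\label{Pn}
\end{equation}
\end{lem}

\begin{proof}
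For $n$ large enough, depending on $\eta$, it suffices to take a list in which the number of occurrences of each $y\in Y$ differs from $n\,\eta(\{y\})$ by at most $1$. The first condition then follows from \eqref{finite}. The second one holds because this number of occurrences is at most $2n\,\eta(\{y\})$.

It is therefore enough to show that, when $n\ge2^{32}K$, the statement for $2n$ implies the statement for $n$. Let $z_1,\dots,z_{2n}$ satisfy \eqref{Pn} with $2n$ in place of $n$. For each $\zeta=\frac14\sum_ju_jz_j$ in $Z(z_1,\dots,z_{2n})$, we have
\begin{equation}
nm-\zeta=\frac14\Big(4nm-\sum_{j=1}^{2n}z_j\Big)+\frac14\sum_{j=1}^{2n}(1-u_j)z_j\in\mathcal C.\label{cert}
\end{equation}
By Proposition \ref{select}, applied to $\eta$ and to this zonotope, there are $y_1,\dots,y_n\in Y$ such that
$$\sum_{i=1}^ny_iy_i^T\succeq\frac n2I\quad\mbox{and}\quad\zeta:=\sum_{i=1}^ny_i-nm\in Z(z_1,\dots,z_{2n}).$$
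By \eqref{cert}, the vector $2nm-\sum_iy_i=nm-\zeta$ belongs to $\mathcal C$.
\end{proof}

Note that the $n$ new points are selected afresh from $\eta$, and not among the $2n$ previous ones. The latter only serve to certify \eqref{cert}. This is why the constants in \eqref{Pn} do not deteriorate along the induction.

\begin{proof}[Proof of Theorem \ref{main}]
Let $n=\lceil2^{32}K\rceil\le2^{33}K$, and let $z_1,\dots,z_n$ be given by Lemma \ref{boot}. Let $N\ge2^{34}K\ge2n$, and set $r=\lfloor\frac N{2n}\rfloor\ge\frac N{4n}$. The vector
$$b:=Nm-r\sum_{j=1}^nz_j=(N-2rn)m+r\Big(2nm-\sum_{j=1}^nz_j\Big)$$
belongs to $\mathcal C$, so that $b=\sum_{y\in Y}c_yy$ with $c_y\ge0$. Taking the scalar product with $m$ and using \eqref{finite}, we get $\sum_yc_y=N-rn\ge1$. Thus $b$ is $N-rn$ times the mean of a probability measure on $Y$.

The first statement of Proposition \ref{select}, applied to this measure, gives $y_1,\dots,y_{N-rn}\in Y$ and $u\in[-1,1]^n$ such that $\sum_iy_i-b=\frac14\sum_ju_jz_j$. This equality can be rewritten as
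$$m=\sum_{i=1}^{N-rn}\frac1N\,y_i+r\sum_{j=1}^n\frac1N\Big(1-\frac{u_j}{4r}\Big)z_j .$$
We take as nodes a preimage in $X_0$ of each $y_i$, with weight $\frac1N$, and $r$ copies of a preimage in $X_0$ of each $z_j$, each with weight $\frac1N(1-\frac{u_j}{4r})$. This rule is exact and has $N$ nodes. Hence
$$e_N\le\frac1{4r}\le\frac nN\le\frac{2^{33}K}N.\qedhere$$
\end{proof}

\begin{exple}\label{sharp}
Let $\mu$ be uniform on $X=\{1,\dots,M\}$ and let $W=\R^X$. This problem is homogeneous. Let $N\ge M$ be an integer which is not a multiple of $M$, and let $k=\lfloor N/M\rfloor$.

In an exact rule with $N$ nodes, each point of $X$ has total weight $\frac1M$. One point occurs at most $k$ times and another one at least $k+1$ times. If $\max_i|Nw_i-1|=\varepsilon<1$, it follows that $k(1+\varepsilon)\ge(k+1)(1-\varepsilon)$. Hence
$$e_N\ge\frac1{2k+1}\ge\frac M{3N},$$
so Theorem \ref{main} and Corollary \ref{hom} are optimal up to the constants.

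The linear dependence on $M$ cannot be improved on connected spaces either. For the trigonometric polynomials of degree at most $t$ on the circle, $M=2t+1$. An exact rule needs at least $t+1$ nodes, since any $t$ points are zeros of a non-zero non-negative element of $W$.
\end{exple}

\begin{exple}
Corollary \ref{hom} gives exact rules with $O(M/\varepsilon)$ nodes, with the same absolute constant, in each of the following situations.
\begin{itemize}
\item $X$ is a sphere of any dimension, and $W$ is the sum of the constants and of an arbitrary finite family of spaces of spherical harmonics.
\item $X=U(d)$, and $W$ is spanned by the entries of $U^{\otimes t}\otimes\bar U^{\otimes t}$. The rules are weighted unitary $t$-designs.
\item $X$ is the set of $k$-element subsets of $\{1,\dots,v\}$, and $W$ is spanned by the functions ${\mathbf 1}_{\{T\subset x\}}$ with $|T|=t\le k$. The rules are fractional $t$-designs with $O\big(\binom vt/\varepsilon\big)$ blocks, whatever the block size $k$.
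\item $X$ is the symmetric group on $v$ letters, and $W$ is spanned by the functions which depend on the images of $t$ letters. The rules are exactly $t$-wise uniform distributions on permutations.
\end{itemize}
\end{exple}

\section{The general case}

The constant $K(\mu)$ may be infinite, for instance for polynomials and a measure on the real line with unbounded support. On the other hand, let $\nu=\sum_iw_i\delta_{x_i}$ with $w_i>0$. Then $w_if(x_i)^2\le\int f^2d\nu$ for all $f\in W$, so that
\begin{equation}
K(\nu)\le\max_i\frac1{w_i}.\label{atom}
\end{equation}
By Richter's theorem, $K^*$ is therefore always finite. According to the next result, it governs the sequence $(e_N)_{N\ge1}$.

\begin{thm}\label{charac}
For every pair $(\mu,W)$,
$$\frac{K^*}4-\frac12\le\sup_{N\ge1}N(e_N\wedge1)\le2^{34}K^* .$$
Moreover, $e_N<\frac12$ implies $N\ge K^*/2$.
\end{thm}

\begin{proof}
Let $\nu$ give the same integrals as $\mu$ to the elements of $W$. Replacing $\mu$ by $\nu$ does not change $e_N$. So Theorem \ref{main} yields $N(e_N\wedge1)\le2^{34}K(\nu)$ for all $N\ge1$, and the upper bound follows by taking the infimum over $\nu$.

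If $e_N<\frac12$, there is an exact rule whose weights are all larger than $\frac1{2N}$, and \eqref{atom} gives $K^*\le2N$. The lower bound is trivial when $K^*\le2$. Otherwise, the integer $N=\lceil K^*/2\rceil-1$ satisfies $1\le N<K^*/2$. Hence $e_N\ge\frac12$ and $N(e_N\wedge1)\ge\frac{K^*}4-\frac12$.
\end{proof}

To estimate $K^*$, it is enough to know the tail of $\kappa_\mu$.

\begin{prop}
Assume that $W\subset L^2(\mu)$, and let $L>0$ satisfy $\int_X\kappa_\mu{\mathbf 1}_{\{\kappa_\mu>L\}}\,d\mu\le\frac14$. Then $K^*\le2L$.
\end{prop}

\begin{proof}
Let $\Phi$ be as in the previous section, and let $D=\{\kappa_\mu\le L\}$. The matrix $G=\int_D\Phi\Phi^Td\mu$ and the vector $b=\int_{X\setminus D}\Phi\,d\mu$ satisfy $G\succeq\frac34I$ and $|b|\le\frac1{4\sqrt L}$. Hence $|\langle G^{-1}b,\Phi\rangle|\le\frac13$ on $D$.

The measure
$$\nu={\mathbf 1}_D\big(1+\langle G^{-1}b,\Phi\rangle\big)\mu$$
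is therefore non-negative. It satisfies $\int\Phi\,d\nu=\int\Phi\,d\mu$, so it has the same integrals as $\mu$ on $W$ and is a probability measure. Last, $\int\Phi\Phi^Td\nu\succeq\frac23G\succeq\frac12I$, so that $\kappa_\nu\le2|\Phi|^2\le2L$ on $D$.
\end{proof}

We finally check that the obstruction in Example \ref{sharp} is the only one which prevents $e_N$ from being $o(1/N)$.

\begin{prop}\label{arith}
Assume that the elements of $W$ are bounded and that $\int_Xf\,d\mu>0$ for each non-zero non-negative $f\in W$. Then
$$\lim_{N\to+\infty}Ne_N=0\quad\Leftrightarrow\quad\int_Xf\,d\mu\in\Z\mbox{ for each $f\in W$ with values in }\Z .$$
\end{prop}

\begin{remark}
The condition on the right-hand side holds when $X$ is connected and the functions are continuous. The proposition gives no uniform bound on the number of nodes at which the improvement over Theorem \ref{main} starts. For path-connected homogeneous problems, Kane's conjecture predicts that $e_N$ already vanishes for some $N=O(M)$, and our results leave this question open.
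\end{remark}

\begin{proof}
Let $f\in W$ take integer values. For each exact rule with $N$ nodes, the distance from $N\int_Xf\,d\mu$ to $\Z$ is at most
$$\Big|\sum_{i=1}^N(Nw_i-1)f(x_i)\Big|\le N\max_i|Nw_i-1|\,\sup_X|f| .$$
If $Ne_N\to0$, this distance goes to $0$. Comparing two consecutive values of $N$, we get $\int_Xf\,d\mu\in\Z$.

For the converse, let $\Psi=(\psi_1,\dots,\psi_M)$ be a basis of $W$ with $\psi_1=1$, and let $m=\int_X\Psi\,d\mu$. Let $H$ be the closure of the additive group generated by $\Psi(X)$. A vector belongs to $H$ if and only if every linear form which is integer-valued on $H$ takes an integer value at this vector. Hence $m\in H$.

By the positivity assumption, $m$ is interior to the convex cone generated by $\Psi(X)$. We fix $x_1,\dots,x_M\in X$ such that the vectors $\Psi(x_k)$ form a basis of $\R^M$, and $a>0$ such that $m-2a\sum_k\Psi(x_k)$ is still interior to this cone.

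Let $\theta\in(0,1)$. The quotient of $H$ by the lattice generated by the $\Psi(x_k)$ is compact. So there is a finite set $F\supset\{x_1,\dots,x_M\}$ such that each point of $H$ is at distance less than $\theta$ from the group generated by $\Psi(F)$. After enlarging $F$, we may write
$$m=\sum_{x\in F}p_x\Psi(x),\quad\mbox{with $p_x>0$ for all $x\in F$ and $p_{x_k}\ge2a$ for all $k$.}$$
The vectors $Nm-\sum_x\lfloor Np_x\rfloor\Psi(x)$ stay in a compact subset of $H$. Hence there are integers $n_x$, with $n_x-Np_x$ bounded uniformly in $N$, such that
$$Nm-\sum_{x\in F}n_x\Psi(x)=\sum_{k=1}^Mc_k\Psi(x_k)$$
has norm smaller than $\theta$. In particular $|c_k|\le c\,\theta$, where $c$ only depends on the basis $(\Psi(x_k))$. The first coordinate shows that $\sum_xn_x=N$.

For $N$ large, all the $n_x$ are non-negative and $n_{x_k}\ge aN$. We take $n_x$ copies of each $x\in F$. We give the weight $\frac1N(1+c_k/n_{x_k})$ to the copies of $x_k$ and the weight $\frac1N$ to the other nodes. This rule is exact, so that $\limsup_{N\to+\infty}Ne_N\le c\,\theta/a$. Since $\theta$ is arbitrary, the proof is complete.
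\end{proof}

\end{document}
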